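# Optimal convex completion of incoherent tensors with a mixed atomic norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant depending only on the order, how many uniformly random entries are needed to complete an incoherent low-rank tensor exactly. For order $k$, side length $n$, multilinear rank at most $r$ and coherence $\mu$, we show that $O((\mu r)^{k-1}n\log n)$ entries suffice. This matches a lower bound of Krishnamurthy and Singh, whereas the best previous guarantee for this class grows like $n^{3/2}$. The result holds for all ranks and places no condition on the core tensor. The estimator minimizes an atomic norm whose rank-1 atoms have every factor bounded in both $\ell_2$ and $\ell_\infty$. The program is convex, but we do not give a polynomial-time algorithm for it.

## 1 Introduction

### 1.1 Low rank, incoherence, and completion

Suppose we observe $m$ uniformly random entries of an $n\times n$ matrix of rank $r$. To fill in the rest, we need the row and column spaces to be spread over many coordinates. The usual condition, $\mu$-incoherence, asks that their orthogonal projectors $P$ satisfy
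$$\max_i\|Pe_i\|_2^2\le \mu r/n. \tag{1}$$
On the order of $\mu rn\log n$ observations are then necessary [2]. A long line of work [2–5], recently completed in [6, 7], shows that this many also suffice for nuclear norm minimization.

For a tensor $T^*$ of order $k$, the role of the row and column spaces is played by $U_1,\dots,U_k$, where $U_j$ is the span of the mode-$j$ fibers. Their dimensions form the *multilinear rank*. Suppose each $U_j$ has dimension at most $r$ and satisfies (1). Krishnamurthy and Singh [8] showed in 2013 that every method needs on the order of
$$(\mu r)^{k-1}\,n\log n \tag{2}$$
samples in the worst case. They also asked for a tensor version of nuclear norm minimization with sample complexity guarantees. To our knowledge, for $k\ge3$ no estimator, convex or otherwise, was known to attain (2).

We make two contributions.

- We give a convex program that exactly recovers any fixed incoherent tensor from the number of samples in (2), including the logarithm. The program is built on the mixed atomic norm idea that McRae, Romberg and Davenport [1] developed for sparse phase retrieval and PCA.
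- We find a large set of subgradients of this norm by testing perturbations separately at each scale, and we prove a matching bound for randomly sampled tensors.

### 1.2 Exact tensor completion

Yuan and Zhang [9] showed that the tensor nuclear norm recovers third-order tensors from $(r^{1/2}n^{3/2}+r^2n)\operatorname{polylog}n$ entries. The closest work to ours is their later paper [10]. It introduces an "incoherent nuclear norm" and, for every order, obtains the sample size
$$\big(r^{(k-1)/2}n^{3/2}+r^{k-1}n\big)\log^2 n.$$
The constant there depends on $\mu$ and on a further parameter controlling the largest entry of a subgradient. We remove the $n^{3/2}$ term, that parameter, and one logarithm. Polynomial-time methods such as [11, 12] also use at least $n^{3/2}$ samples at order three, and they make further assumptions on the tensor.

Sample sizes nearly linear in $n$ are known for different problems. Ghadermarzy, Plan and Yılmaz [13] obtain them for *approximate* recovery, with an error bound that does not vanish on noiseless data. Hamaguchi and Tanigawa [14] prove that a *generic* tensor of constant CP rank is determined by about $n\log n$ entries. As they point out, genericity and incoherence are incomparable. The rank-1 case is treated in [15], and adaptive sampling in [8].

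## 2 Key tool: An atomic norm for incoherent rank-1 factors

We work in $\mathbf R^{n_1\times\cdots\times n_k}$ with $k\ge2$ and all $n_j\ge2$. Put $N=\prod_jn_j$, and let $e_\omega$ denote the standard basis tensor at the multi-index $\omega$. The symbols $\lesssim$ and $C$ involve constants that depend only on $k$.

To see what goes wrong with the tensor nuclear norm, let $T^*$ be the $n\times\cdots\times n$ tensor whose entries all equal $n^{-k/2}$. Its nuclear norm is 1. Setting the unobserved entries to zero gives a tensor of nuclear norm at most $mn^{-k/2}$. Minimization therefore fails whenever $m<n^{k/2}$, because spiky atoms are too cheap.

The lesson of [1], which builds on [16, 17], is that two structural properties should be imposed on the *same factors of one decomposition*. There the properties are small $\ell_2$ norm and small $\ell_1$ norm. For completion, the second property should be flatness. Given $\delta_j\in[n_j^{-1/2},1]$, define
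$$\theta_j(u)=\max\{\|u\|_2,\ \|u\|_\infty/\delta_j\},$$
$$\|X\|_{*,\delta}=\inf\Big\{\sum_t\prod_{j=1}^k\theta_j(u_{t,j})\ :\ X=\sum_t u_{t,1}\otimes\cdots\otimes u_{t,k}\Big\}. \tag{3}$$
The dual norm is
$$\|W\|_{*,\delta}^*=\max\{\langle W,u_1\otimes\cdots\otimes u_k\rangle:\theta_j(u_j)\le1\text{ for all }j\}.$$
Taking every $\delta_j=1$ gives the nuclear norm. Taking $\delta_j=n_j^{-1/2}$ gives a multiple of the M-norm of [13].

The norm of [10] also uses $\ell_\infty$ constraints, but it leaves two factors of each atom unconstrained. That freedom lets its subgradient argument rescale two small perturbations to unit length. We constrain all $k$ factors, so the rescaling is no longer available. Instead we keep track of the size of the perturbations (see (5) below).

## 3 Theoretical guarantees for atomic-norm completion

Let $P_j$ be the orthogonal projector onto the mode-$j$ fiber span $U_j$ of a fixed tensor $T^*$.

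**Assumption 1** (Incoherence). For all $j$ and $i$, $\|P_je_i\|_2\le\delta_j$.

**Assumption 2** (Uniform sampling). The observed positions $\omega_1,\dots,\omega_m$ are independent and uniformly distributed.

Our estimator is
$$\widehat T=\operatorname*{arg\,min}_X\ \|X\|_{*,\delta}\quad\text{s.t.}\quad X(\omega_a)=T^*(\omega_a),\ \ a=1,\dots,m. \tag{4}$$
Set
$$\Lambda=\prod_j\delta_j,\qquad \delta_*=\min_j\delta_j,\qquad d=N\Lambda^2/\delta_*^2 .$$
In the usual parametrization $\delta_j^2=\mu_jr_j/n_j$, we have $d=\max_j n_j\prod_{l\ne j}\mu_lr_l$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. There is a constant $C_k$ such that, for any $\alpha\ge1$, if*
$$m\ge C_k\,\alpha\, d\log N,$$
*then $T^*$ is the unique solution of (4) with probability at least $1-N^{-\alpha}$. In particular, under (1), $O_k((\mu r)^{k-1}n\log n)$ samples suffice for an $n\times\cdots\times n$ tensor.*

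The matching lower bound is due in substance to [8], following [2]. Appendix D proves the following version for our sampling model.

**Theorem 2.** *Let all $n_j=n$, let $\mu\ge1$, and suppose $n/(\mu r)$ is a positive integer. If $m\le\frac14(\mu r)^{k-1}n\log n$, then for every estimator there is a $\mu$-incoherent tensor of multilinear rank $(r,\dots,r)$ and CP rank $r$ that it recovers with probability at most $4n^{-1/2}+2^{-\sqrt n/2}$.*

**Remark 1.** The core of $T^*$ is arbitrary. There is no condition number, orthogonality, genericity or joint incoherence assumption. The program needs only the upper bounds $\delta_j$.

**Remark 2.** CP rank at most $r$ implies multilinear rank at most $r$. Thus (2) is the worst-case sample complexity for both notions of rank. Particular tensors may need fewer samples.

**Remark 3.** Revealing more entries cannot spoil unique recovery. Theorem 1 therefore also holds for $m\le N$ entries drawn without replacement, and it survives the adversarial addition of further correct entries.

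## 4 Proof highlights

We now prove Theorem 1 from four lemmas, whose proofs are in the appendices.

Let $P=P_1\otimes\cdots\otimes P_k$, and let $P^{(j)}$ be the same product with its $j$th factor replaced by the identity. Define
$$Q=P+\sum_j(P^{(j)}-P),\qquad Q^\perp=\mathrm{Id}-Q.$$
Split each mode as $U_j\oplus U_j^\perp$. Then $Q$ is the orthogonal projector onto the blocks that have at most one factor $U_j^\perp$.

We need two auxiliary norms. For $S\subset[k]$ with $|S|\ge2$ and for $0<\beta\le1$, let $\mathcal A(S,\beta)$ consist of the tensors $x_1\otimes\cdots\otimes x_k$ such that

- $\|x_j\|_2\le\beta$ and $\|x_j\|_\infty\le2\delta_j$ for $j\in S$, and
- $x_j\in U_j$ and $\|x_j\|_2\le1$ for $j\notin S$.

The first norm is
$$\|Y\|_{\rm loc}=\sup_{S,\beta}\ \beta^{-2}\sup_{X\in\mathcal A(S,\beta)}\langle Y,X\rangle. \tag{5}$$
It satisfies
$$N^{-1}\|Y\|_F\le\|Y\|_{\rm loc}\le\|Y\|_F. \tag{6}$$
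The upper bound holds because $|S|\ge2$. For the lower bound, note that $\pm\Lambda e_\omega\in\mathcal A([k],1)$ and $\Lambda\ge N^{-1/2}$.

The second norm extends the one used for matrices by Chen [4]. With $f$ ranging over mode-$j$ fibers, it is
$$\|Z\|_{\rm flat}=\Lambda^{-1}\max\Big\{\|Z\|_\infty,\ \max_{j,f}\delta_j\|Z_f\|_2\Big\}.$$
For random tensors we write $\|Y\|_{{\rm loc},q}=(\mathbf E\|Y\|_{\rm loc}^q)^{1/q}$, and similarly $\|Z\|_{{\rm flat},q}$.

Finally, for $I\subset[m]$, define the centered sampling operator
$$A_IZ=Z-\frac N{|I|}\sum_{a\in I}Z(\omega_a)e_{\omega_a},$$
and abbreviate $A_a=A_{\{a\}}$.

**Lemma 1** (Subgradients of the mixed norm). *There is a deterministic $W_0$ with $QW_0=W_0$ and $\|W_0\|_{\rm flat}\le1$ such that*
$$W_0+Q^\perp Y\in\partial\|T^*\|_{*,\delta}\quad\text{whenever }\|Y\|_{\rm loc}\le2^{-k-1}.$$

**Lemma 2** (Empirical process bound). *If $Z$ is deterministic, $q\ge\max\{2,\log N\}$ and $|I|\ge qd$, then*
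$$\|A_IZ\|_{{\rm loc},q}\lesssim\sqrt{qd/|I|}\ \|Z\|_{\rm flat}.$$

**Lemma 3** (Contraction). *Let $q\ge2$ and $t\ge0$, and let $I_1,\dots,I_t$ be disjoint sets of size $m'\ge qd$. Then*
$$\|QA_{I_t}\cdots QA_{I_1}W_0\|_{{\rm flat},q}\lesssim(t+1)N^{2/q}\big(C\sqrt{qd/m'}\big)^t .$$

**Lemma 4** (Restricted lower isometry). *Let $R=\mathrm{Id}-A_{[m]}$. With probability at least $1-Ne^{-m/(8kd)}$, we have $QRQ\succeq Q/2$.*

The dual certificate below is the symmetrized form of Gross's golfing scheme [3] that Yan et al. [6] introduced for matrices. We also borrow their pairing of batch sizes with moment orders.

**Proof of Theorem 1.** Put $J=\lceil2\alpha\log N\rceil$, $\eta=\sqrt{Jd/m}$ and $\epsilon=2^{-k-4}$. By enlarging $C_k$ we can make $\eta$ smaller than any given constant.

*Construction.* Let $D_0=W_0$. For $1\le t\le J$, let $D_t$ be the average of
$$A_{a_t}QA_{a_{t-1}}\cdots QA_{a_1}W_0$$
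over all ordered $t$-tuples of distinct indices in $[m]$. Then $QD_{t-1}-D_t$ is the average of the tensors $(\mathrm{Id}-A_{a_t})QA_{a_{t-1}}\cdots QA_{a_1}W_0$, so it is supported on the observed positions. With $D=\sum_{t=1}^JD_t$, the same is true of
$$\sum_{t=1}^J(QD_{t-1}-D_t)=W_0-Q^\perp D-QD_J. \tag{7}$$

*Bounding $D_t$.* Fix $t$ and put $q=2J/t\ge2$. Choose disjoint sets $I_1,\dots,I_{t-1}$ of size $m'=\lfloor m/(2t)\rfloor$, and a further disjoint set $I_t$ of size $\lceil m/2\rceil$. Let
$$\widetilde D_t=A_{I_t}QA_{I_{t-1}}\cdots QA_{I_1}W_0 .$$
Averaging $\widetilde D_t$ over all permutations of the sample gives $D_t$. Each permuted copy has the same law, so $\|D_t\|_{{\rm loc},q}\le\|\widetilde D_t\|_{{\rm loc},q}$.

Condition on the first $t-1$ batches and apply Lemma 2 to the last one, with moment order $2J\ge q$. Then apply Lemma 3, noting that $qd/m'\le8\eta^2\le1$ and $N^{2/q}\le e^t$. We obtain
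$$\|D_t\|_{{\rm loc},q}\lesssim\eta\cdot te^t(C\eta)^{t-1}.$$
For small enough $\eta$, it follows that $\|D_t\|_{{\rm loc},q}\le(\epsilon/e)^t$. Markov's inequality gives
$$\mathbf P(\|D_t\|_{\rm loc}>\epsilon^t)\le e^{-tq}=e^{-2J}.$$
Hence, with probability at least $1-e^{-J}$,
$$\|D\|_{\rm loc}\le2^{-k-2},\qquad\|D_J\|_F\le N\epsilon^J\le\epsilon/N. \tag{8}$$
The last bound uses (6), $J-1\ge\log N$ and $\epsilon\le e^{-2}$. The event of Lemma 4 also fails with probability at most $e^{-J}$. Since $2e^{-J}\le N^{-\alpha}$, we may assume that both events hold.

*Uniqueness.* Let $H\neq0$ vanish at the observed positions. Then $RH=0$, and $\|R\|\le N$, so
$$\tfrac12\|QH\|_F^2\le\langle QH,RQH\rangle=\langle Q^\perp H,RQ^\perp H\rangle\le N\|Q^\perp H\|_F^2. \tag{9}$$
In particular $Q^\perp H\ne0$. By (6) and (8), Lemma 1 applies to
$$Y=-D+2^{-k-2}\,Q^\perp H/\|Q^\perp H\|_F .$$
Since $H$ is orthogonal to (7), we get
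$$\begin{aligned}\|T^*+H\|_{*,\delta}-\|T^*\|_{*,\delta}&\ge\langle W_0+Q^\perp Y,H\rangle\\&=\langle D_J,QH\rangle+2^{-k-2}\|Q^\perp H\|_F\\&\ge(2^{-k-2}-\epsilon)\|Q^\perp H\|_F>0,\end{aligned}$$
where the last line uses (8) and (9). ∎

## 5 Computational limitations

Convexity does not make (4) tractable. For $k\ge3$, the family (3) includes the tensor nuclear norm, which is NP-hard to compute [18]. The same obstacle arises for the norms in [9, 10]. Moreover, Barak and Moitra [19] relate noisy third-order completion from substantially fewer than $n^{3/2}$ entries to refuting random constraint satisfaction problems, which is conjectured to be hard. Theorem 1 concerns the information in the samples and the power of convex regularization. It makes no claim about running time.

## 6 Conclusion

For every fixed order, the worst-case sample complexity of exact completion of incoherent tensors is of order $(\mu r)^{k-1}n\log n$, and minimizing a mixed atomic norm attains it. We have not addressed optimal error rates under noise or the best dependence on $k$. It would also be useful to find deterministic conditions on the core under which a similar program needs only about $r^k+krn$ samples, up to logarithms.

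## Appendix A: Detailed analysis of the mixed norm

**Proof of Lemma 1.** Choose $W$ with $\|W\|_{*,\delta}^*\le1$ and $\langle W,T^*\rangle=\|T^*\|_{*,\delta}$, and put $W_0=PW$. Then $QW_0=W_0$ and $\langle W_0,T^*\rangle=\|T^*\|_{*,\delta}$.

By Assumption 1, every $u\in U_j$ satisfies $\|u\|_\infty\le\delta_j\|u\|_2$, and hence $\theta_j(u)=\|u\|_2$. Therefore, for all vectors $u_1,\dots,u_k$,
$$|\langle W_0,u_1\otimes\cdots\otimes u_k\rangle|\le\prod_j\|P_ju_j\|_2. \tag{10}$$
Taking basis vectors in all modes, or in all modes but one, shows that $\|W_0\|_{\rm flat}\le1$.

Now let $\theta_j(u_j)\le1$ for all $j$. Write $u_j^\parallel=P_ju_j$ and $u_j^\perp=u_j-u_j^\parallel$, and set $\beta=\max_j\|u_j^\perp\|_2$. By (10),
$$\langle W_0,u_1\otimes\cdots\otimes u_k\rangle\le\sqrt{1-\beta^2}\le1-\beta^2/2.$$
The tensor $Q^\perp(u_1\otimes\cdots\otimes u_k)$ is a sum over the sets $S$ with $|S|\ge2$. The term indexed by $S$ has factor $u_j^\perp$ for $j\in S$ and factor $u_j^\parallel$ otherwise. If $\beta=0$, every term vanishes. Otherwise, since $\|u_j^\perp\|_\infty\le2\delta_j$, this term lies in $\mathcal A(S,\beta)$. Thus
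$$\langle Q^\perp Y,u_1\otimes\cdots\otimes u_k\rangle\le2^k\beta^2\|Y\|_{\rm loc}\le\beta^2/2.$$
Adding the two bounds gives $\|W_0+Q^\perp Y\|_{*,\delta}^*\le1$. Since $\langle Q^\perp Y,T^*\rangle=0$, the tensor $W_0+Q^\perp Y$ is a subgradient. ∎

## Appendix B: Empirical process and restricted lower isometry bounds

We use the following standard inequalities.

- **Matrix Chernoff** [20]. Let $M_a$ be independent positive semidefinite matrices of dimension at most $N$ with $\|M_a\|\le\nu$, and let $M=\sum_aM_a$. Then $\mathbf P(\|M\|\ge y)\le N2^{-y/\nu}$ for $y\ge6\|\mathbf EM\|$. If $\mathbf EM=\mathrm{Id}$, then $\mathbf P(\lambda_{\min}(M)\le1/2)\le Ne^{-1/(8\nu)}$.
- **Gaussian concentration** [21]. The supremum of a centered Gaussian process with variances at most $\sigma^2$ exceeds its mean by more than $\sigma\sqrt{2u}$ with probability at most $e^{-u}$.

**Proof of Lemma 4.** On the range of $Q$, the operator $QRQ$ is the sum of the independent matrices $\frac Nm(Qe_{\omega_a})(Qe_{\omega_a})^\top$, and its mean is the identity. We have
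$$\|Qe_\omega\|_F^2\le\sum_j\langle e_\omega,P^{(j)}e_\omega\rangle\le kd/N.$$
Apply matrix Chernoff with $\nu=kd/m$. ∎

The main step toward Lemma 2 is a multilinear relative of Rudelson's inequality [22]. Related bounds over Euclidean balls appear in [23–25]. We need both subspace and $\ell_\infty$ constraints, so we give a direct proof. Using the squared Euclidean norm as a potential for chaining is a known idea (see [22, 26]), and the counting of cuts below is the perceptron argument.

**Lemma 5** (Gaussian multilinear forms). *For each $j$, let $E_j\subset\mathbf R^{n_j}$ be a subspace whose projector satisfies $\|P_{E_j}e_i\|_2\le\kappa_j$ for all $i$, where $0<\kappa_j\le1$. For $\beta_j,\tau_j>0$, let*
$$\mathcal K_j=\{x\in E_j:\|x\|_2\le\beta_j,\ \|x\|_\infty\le\tau_j\}.$$
*Let $G$ have independent centered Gaussian entries with variances $v(\omega)$, and put*
$$V_j=\sup_{x_l\in\mathcal K_l}\ \sum_{\omega=(i_1,\dots,i_k)}v(\omega)\prod_{l\ne j}x_l(i_l)^2,\qquad\Sigma=\max_j\beta_j\kappa_j\sqrt{V_j}.$$
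*Then, for $q\ge\log N$,*
$$\Big(\mathbf E\sup_{x_j\in\mathcal K_j}|\langle G,x_1\otimes\cdots\otimes x_k\rangle|^q\Big)^{1/q}\lesssim\sqrt q\,\Sigma.$$

**Proof.** By scaling, we may assume that every $\beta_j=1$. Write $F(x)=\langle G,x_1\otimes\cdots\otimes x_k\rangle$.

*Step 1: Approximating one factor.* Fix a mode, drop its subscript, and let $x\in\mathcal K$. We maintain a compact convex set containing $x$, together with its point $z$ of least Euclidean norm. Initially the set is $\mathcal K$ and $z=0$.

In round $h=1,2,\dots$, repeat the following while some $i$ has $|x(i)-z(i)|>\kappa2^{-h}$. Take the least such $i$, and let $\sigma$ be the sign of $x(i)-z(i)$. Intersect the current set with the half-space
$$\{y:\sigma(y(i)-z(i))\ge\kappa2^{-h}\},$$
which contains $x$, and recompute $z$. We call this operation the *cut* $(i,\sigma)$.

If $z$ and $z'$ are the least-norm points of a convex set and of a convex subset, then
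$$\|z'-z\|_2^2\le\|z'\|_2^2-\|z\|_2^2. \tag{11}$$
A cut in round $h$ moves one coordinate of $z$ by at least $\kappa2^{-h}$. The displacement lies in $E$, so its Euclidean length is at least $2^{-h}$. Since $\|z\|_2\le1$ throughout, every round terminates.

Let $c_h$ be the number of cuts in round $h$, and let $z^h\in\mathcal K$ be the point at the end of that round. Put $z^0=0$ and $\Delta^h=z^h-z^{h-1}$. The construction and (11) give
$$\|x-z^h\|_\infty\le\kappa2^{-h}\ \ (h\ge0),\qquad\sum_h4^{-h}c_h\le1,\qquad\sum_h\|\Delta^h\|_2^2\le1. \tag{12}$$

Define $\lambda_h=\max\{\|\Delta^h\|_2,\|\Delta^h\|_\infty/\tau\}$, so that $\Delta^h\in\lambda_h\mathcal K$. We have $\|\Delta^h\|_\infty\le3\kappa2^{-h}$, and $\Delta^h=0$ whenever $\kappa2^{-h}\ge\tau$. Hence $\sum_h\|\Delta^h\|_\infty/\tau\le6$. Also $\|\Delta^h\|_2\le3\sqrt N2^{-h}$. Using this bound for $h>\lceil\log_2N\rceil$ and Cauchy–Schwarz for the other rounds, we obtain
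$$\sum_h\lambda_h^2\lesssim1,\qquad\sum_h\lambda_h\lesssim\sqrt{\log N}. \tag{13}$$

*Step 2: Encoding.* Run Step 1 on every factor of $x=(x_1,\dots,x_k)$. For each round up to $h$ and each mode in turn, list the cuts and then a stop symbol. This produces a word $w_h$ over an alphabet of $2N+1$ letters. The word determines $h$ and all the points $z_j^{h'}$ with $h'\le h$. Its length is $|w_h|=kh+\sum_j\sum_{h'\le h}c_{j,h'}$, so (12) gives
$$\sum_h4^{-h}|w_h|\le2k. \tag{14}$$

*Step 3: Telescoping.* Consider the linearization
$$\mathcal L(z)=F(z)+\sum_jF(z_1,\dots,x_j-z_j,\dots,z_k).$$
We have $\mathcal L(0)=0$ because $k\ge2$, and $\mathcal L(z^h)\to F(x)$. We pass from $z^{h-1}$ to $z^h$ by updating the modes $l=1,\dots,k$ in order.

The sum of $F(z)$ and the term with $j=l$ does not depend on $z_l$. Updating mode $l$ therefore changes $\mathcal L$ by a sum over $j\ne l$ of values of $F$. Each such value has

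- $\Delta_l^h$ in slot $l$,
- $y=x_j-z_j$ in slot $j$, and
- points of the sets $\mathcal K_i$, determined by $w_h$, in the remaining slots.

The vector $y$ belongs to
$$\mathcal Y_{j,h}=\{y\in E_j:\|y\|_2\le2,\ \|y\|_\infty\le2\kappa_j2^{-h}\}.$$

*Step 4: Concentration.* Fix a word $w=w_h$ and a pair $j\ne l$. The corresponding value of $F$ equals $\langle\xi,y\rangle$, where $\xi$ has independent centered Gaussian coordinates. Since $\Delta_l^h\in\lambda_{l,h}\mathcal K_l$, the variances of these coordinates sum to at most $\lambda_{l,h}^2V_j$. Thus
$$\mathbf E\sup_{y\in\mathcal Y_{j,h}}\langle\xi,y\rangle\le2\,\mathbf E\|P_{E_j}\xi\|_2\le2\lambda_{l,h}\Sigma,$$
and each $\langle\xi,y\rangle$ has standard deviation at most $2^{1-h}\lambda_{l,h}\Sigma$.

Apply Gaussian concentration with parameter $u+|w|\log(4N+2)$. The sum of $(4N+2)^{-|w|}$ over all nonempty words is 1, so we can take a union bound over words and pairs. With probability at least $1-k^2e^{-u}$, every $x$ satisfies
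$$F(x)\lesssim\Sigma\sum_{l,h}\lambda_{l,h}\Big(1+2^{-h}\sqrt u+2^{-h}\sqrt{|w_h|\log N}\Big)\lesssim\Sigma\big(\sqrt{\log N}+\sqrt u\big).$$
The last step uses (13), (14) and Cauchy–Schwarz. The sets $\mathcal K_j$ are symmetric, so the same bound holds for $|F(x)|$. Integrating the tail finishes the proof. ∎

**Proof of Lemma 2.** Normalize $\|Z\|_{\rm flat}\le1$ and put $L=|I|/d\ge q$. Note that $N\Lambda^2/|I|=\delta_*^2/L$.

*Reductions.* Gaussian symmetrization [21] gives $\|A_IZ\|_{{\rm loc},q}\lesssim\|G\|_{{\rm loc},q}$, where
$$G=\frac N{|I|}\sum_{a\in I}g_aZ(\omega_a)e_{\omega_a}$$
and the $g_a$ are independent standard Gaussians. Given the sample, $G$ has independent Gaussian entries.

For $\beta\le\delta_*$ the $\ell_\infty$ constraints in (5) are inactive, so $\mathcal A(S,\beta)=(\beta/\delta_*)^{|S|}\mathcal A(S,\delta_*)$. Since $|S|\ge2$, we need only consider $\beta\ge\delta_*$. Rounding $\beta$ up to a power of two costs a factor of 4. This leaves at most $2^kN$ pairs $(S,\beta)$. Because $q\ge\log N$, taking the maximum over them costs only a constant in $L^q$.

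Fix such a pair. Conditionally on the sample, apply Lemma 5 with
$$(E_j,\kappa_j,\beta_j,\tau_j)=\begin{cases}(\mathbf R^{n_j},1,\beta,2\delta_j),&j\in S,\\(U_j,\delta_j,1,\delta_j),&j\notin S.\end{cases}$$
In both cases $\beta_j\kappa_j\le\gamma_j:=\beta\delta_j/\delta_*$. It therefore suffices to prove that, for each $j$,
$$\|\gamma_j^2V_j\|_{L^q}\lesssim\beta^4/L. \tag{15}$$

*Reducing $V_j$ to matrices.* Let $S'=S\setminus\{j\}$, which is nonempty, and let $S''=[k]\setminus(S\cup\{j\})$. For $l\in S'$, put $t_l=\min\{\beta,\delta_l\}$ and $s_l=\lceil\beta^2/\delta_l^2\rceil\le n_l$. Then
$$s_lt_l^2\le2\beta^2,\qquad s_l\le s:=\lceil\beta^2/\delta_*^2\rceil\le2\beta^2/\delta_*^2 .$$
For $x_l\in\mathcal K_l$, the vector with entries $x_l(i)^2/(4t_l^2)$ lies in the polytope $\{\pi\in[0,1]^{n_l}:\sum_i\pi_i\le s_l\}$. The vertices of this polytope are indicator vectors. The sum defining $V_j$ is linear in each such vector and has nonnegative coefficients. We may therefore replace these vectors by indicators of sets $B_l$ of size $s_l$.

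For the modes in $S''$, we bound the supremum over product vectors by an operator norm. Writing $\omega_a=(i_{a,1},\dots,i_{a,k})$, we get
$$V_j\le4^k\max_{(B_l)}\Big\|\sum_{a\in I}M_a\Big\|,$$
$$M_a=\frac{N^2}{|I|^2}Z(\omega_a)^2\prod_{l\in S'}\Big(t_l^2\,\mathbf 1\{i_{a,l}\in B_l\}\Big)\bigotimes_{l\in S''}P_le_{i_{a,l}}e_{i_{a,l}}^\top P_l .$$
An empty tensor product is the scalar 1. There are at most $N^s$ choices of $(B_l)$.

*Applying matrix Chernoff.* The entrywise bound on $Z$ and Assumption 1 give
$$\gamma_j^2\|M_a\|\le\gamma_j^2\frac{N^2}{|I|^2}\frac{\Lambda^4}{\delta_j^2}=\frac{\beta^2\delta_*^2}{L^2}\le\frac{2\beta^4}{sL^2}.$$
To bound the mean, sum over the $j$th index first and use the fiber bound $\|Z_f\|_2^2\le\Lambda^2/\delta_j^2$. The remaining sums factor, and $\sum_iP_le_ie_i^\top P_l=P_l$. Hence
$$\gamma_j^2\Big\|\sum_{a\in I}\mathbf EM_a\Big\|\le\gamma_j^2\frac N{|I|}\frac{\Lambda^2}{\delta_j^2}(2\beta^2)^{|S'|}\le\frac{2^k\beta^4}{L}.$$
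Matrix Chernoff and a union bound now give, for $y\ge6\cdot2^k$,
$$\mathbf P\big(\gamma_j^2V_j>4^ky\beta^4/L\big)\le N^{s+1}2^{-ysL/2}\le e^{-yq/4},$$
where we used $L\ge q\ge\log N$. Integrating this tail proves (15). ∎

## Appendix C: Proof of the contraction bound

We use Pinelis's inequality [27, Theorem 4.1]. For Hilbert-space-valued martingale differences $\zeta_a$ and $q\ge2$, with $\mathbf E_{a-1}$ denoting expectation given the past,
$$\Big\|\sum_a\zeta_a\Big\|_{L^q}\lesssim\sqrt q\,\Big\|\sum_a\mathbf E_{a-1}\|\zeta_a\|^2\Big\|_{L^{q/2}}^{1/2}+q\,\big\|\max_a\|\zeta_a\|\big\|_{L^q}.$$

**Proof of Lemma 3.** For a random tensor $Z$, define
$$\mathsf e(Z)=\Lambda^{-1}\max_\omega\|Z(\omega)\|_{L^q},\qquad\mathsf f(Z)=\Lambda^{-1}\max_{j,f}\delta_j\big\|\,\|Z_f\|_2\big\|_{L^q}.$$
Let $I$ be a batch of size $m'$ whose samples are independent of $Z$. Put $L=m'/d\ge q$ and $\rho=C\sqrt{q/L}$. We claim that
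$$\mathsf e(QA_IZ)\le\rho\,\mathsf e(Z),\qquad\mathsf f(QA_IZ)\le\rho\big(\mathsf f(Z)+N^{1/q}\mathsf e(Z)\big). \tag{16}$$

By the definition of $Q$, it suffices to prove (16) with $Q$ replaced by an operator $\Gamma=\Gamma_1\otimes\cdots\otimes\Gamma_k$ from $\{P,P^{(1)},\dots,P^{(k)}\}$. Put $\kappa_l=\delta_l$ if $\Gamma_l$ is a factor $P_l$, and $\kappa_l=1$ for the identity factor. Then
$$\|\Gamma_le_i\|_2\le\kappa_l,\qquad|\Gamma_l(i,i')|\le\kappa_l^2,\qquad\prod_l\kappa_l^2\le d/N. \tag{17}$$

Let $\Pi$ be the restriction to one entry or one fiber. Set $w_\omega=\|\Pi\Gamma e_\omega\|_2$ and $\xi_a=\frac N{m'}Z(\omega_a)\Pi\Gamma e_{\omega_a}$. Then $-\Pi\Gamma A_IZ=\sum_{a\in I}(\xi_a-\mathbf E[\xi_a\mid Z])$, so Pinelis's inequality gives
$$\|\Pi\Gamma A_IZ\|_{L^q}\lesssim\sqrt q\,\Big\|\frac N{m'}\sum_\omega Z(\omega)^2w_\omega^2\Big\|_{L^{q/2}}^{1/2}+q\,\big\|\max_a\|\xi_a\|_2\big\|_{L^q}. \tag{18}$$

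*Case 1: One entry.* By (17), $\sum_\omega w_\omega^2\le d/N$ and $\max_\omega w_\omega\le d/N$. Minkowski's inequality bounds the first term in (18) by $\sqrt{q/L}\,\Lambda\mathsf e(Z)$. For the second term,
$$\mathbf E\max_a|\xi_a|^q\le\Big(\frac N{m'}\Big)^{q-1}\sum_\omega w_\omega^q\,\mathbf E|Z(\omega)|^q\le L^{1-q}\big(\Lambda\mathsf e(Z)\big)^q.$$
Since $qL^{1/q-1}=q^{1/q}(q/L)^{1-1/q}\le2\sqrt{q/L}$, the first bound in (16) follows.

*Case 2: One mode-$j$ fiber.* Let its fixed indices be $f_l$ for $l\ne j$. For $\omega=(i_1,\dots,i_k)$ we have
$$w_\omega=\|\Gamma_je_{i_j}\|_2\prod_{l\ne j}|\Gamma_l(f_l,i_l)|.$$
By (17),
$$\sum_{(i_l)_{l\ne j}}\max_{i_j}w_\omega^2\le\frac dN,\qquad\max_\omega w_\omega\le\frac d{N\delta_j}.$$
Grouping the sum in (18) into mode-$j$ fibers bounds the first term by $\sqrt{q/L}\,(\Lambda/\delta_j)\mathsf f(Z)$. The second term is at most
$$\frac q{L\delta_j}\big\|\,\|Z\|_\infty\big\|_{L^q}\le\frac qL\,\frac\Lambda{\delta_j}\,N^{1/q}\mathsf e(Z).$$
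This completes the proof of (16).

Now let $Z_t=QA_{I_t}\cdots QA_{I_1}W_0$. Since $\mathsf e(W_0),\mathsf f(W_0)\le1$, iterating (16) gives
$$\mathsf e(Z_t)\le\rho^t,\qquad\mathsf f(Z_t)\le(1+tN^{1/q})\rho^t.$$
There are $N$ entries and at most $kN$ fibers, so
$$\|Z_t\|_{{\rm flat},q}\le N^{1/q}\mathsf e(Z_t)+(kN)^{1/q}\mathsf f(Z_t)\lesssim(t+1)N^{2/q}\rho^t.\qquad∎$$

## Appendix D: Proof of the lower bound

**Proof of Theorem 2.** Let $\ell=n/(\mu r)$. Partition $[n]$ into sets $I_1,\dots,I_r$, each of size at least $\ell$, and choose $B_b\subset I_b$ of size $\ell$. For $\sigma\in\{\pm1\}^n$, put
$$T_\sigma=\sum_{b=1}^r\Big(\sum_{i\in I_b}\sigma_ie_i\Big)\otimes\mathbf 1_{B_b}^{\otimes(k-1)}.$$
Each $T_\sigma$ has the required ranks and satisfies (1).

For $i\in I_b$, the sign $\sigma_i$ affects only the entries in $\{i\}\times B_b^{k-1}$. These $n$ sets are disjoint, and a sample lands in any given one with probability $p=1/((\mu r)^{k-1}n)\le1/2$. Let $X$ count the sets that receive no sample. Then
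$$\mathbf EX=n(1-p)^m\ge ne^{-2pm}\ge\sqrt n.$$
Since $(1-2p)^m\le(1-p)^{2m}$, we have $\operatorname{var}X\le\mathbf EX$. Chebyshev's inequality gives $\mathbf P(X\le\sqrt n/2)\le4/\sqrt n$.

If $\sigma$ is uniformly random, then given the data, the $X$ unseen signs remain independent and uniform. Any estimator thus succeeds with probability at most $\mathbf E2^{-X}\le4n^{-1/2}+2^{-\sqrt n/2}$. Some fixed $\sigma$ does no better than this average. ∎
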